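\documentclass{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}

\newcommand\GBC{\mathrm{GBC}}
\newcommand\ETR{\mathrm{ETR}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\PP{\mathbb{P}}
\newcommand\fA{\mathfrak{A}}
\newcommand\rest{{\upharpoonright}}
\newcommand\dle{\mathrel{\dot{\preceq}}}
\newcommand\dlt{\mathrel{\dot{\prec}}}
\newcommand\dR{\mathrel{\dot{R}}}
\newcommand\defword[1]{\textbf{\boldmath #1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{claim}[defn]{Claim}
\newtheorem*{thmA}{Theorem A}
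\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newenvironment{ordbox}{\begin{tcolorbox}[colback=blue!12,breakable,enhanced,sharp corners,frame hidden,boxsep=0pt,left=5pt,right=5pt,top=5pt,bottom=5pt]}{\end{tcolorbox}}

\title{Transfinite recursion and paradoxes in forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper determines how forcing affects elementary transfinite recursion (ETR), the principle of second-order set theory which allows first-order recursions along class well-orders.
  Answering questions of Hamkins and Woodin, we prove that ETR is preserved by all set forcing, and indeed by all class forcing with the Ord-chain condition, but that it can be destroyed by a tame class forcing which adds no sets.
  Both results use a general criterion: ETR survives a pretame forcing exactly when every new class well-order embeds into an old one.
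  The counterexample resembles an argument from Helfer's work on 2-topoi: we force a classifier of well-founded relations to be small, and then apply the argument of Burali-Forti.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The principle of \emph{elementary transfinite recursion}, or \( \ETR \), was introduced in \cite{Fuj12} as a counterpart for classes of arithmetical transfinite recursion.
It states that a recursion given by a first-order formula can be carried out along any class well-order.
Over G\"odel--Bernays set theory \( \GBC \), it is equivalent to the determinacy of clopen class games \cite{GH17}, and its restriction to \( \Ord \) is equivalent to the forcing theorem for all class forcings \cite{GHHSW20}.

What \( \ETR \) says about a model depends on which class well-orders the model has.
Forcing adds no ordinals, but class well-orders have no canonical representatives, and an extension might contain one longer than all those of the ground model.
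It has therefore been unknown whether forcing preserves \( \ETR \), although it preserves the weaker theory \( \GBC \) and the stronger theory of Kelley and Morse.
The problem goes back to Gitman and Hamkins, and is recorded in \cite[Question~1.36]{Wil18}.
Hamkins and Woodin \cite[Questions~1 and~3]{HW18} pose it, for both set and class forcing, as two questions.
Is \( \ETR \) preserved?
Is every new class well-order isomorphic to an old one, at least when the ground model satisfies \( \ETR \)?
They leave both open even for the forcing which adds one Cohen real.

Our first aim is to answer these questions for set forcing:
\begin{thmA}[paraphrased]
  Set forcing preserves \( \ETR \).
\end{thmA}

The proof needs only that antichains are sets, which is called the \emph{\( \Ord \)-chain condition}.
It also does without the power set axiom, that is, it works in the theory \( \GBC^- \) (see \S\ref{subsec:classes}).
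In full:
\begin{thmA}[see Theorem~\ref{thm:cc}]
  Every extension of a model of \( \GBC^- + \ETR \) by a forcing with the \( \Ord \)-chain condition satisfies \( \ETR \), and each of its class well-orders is isomorphic to one in the ground model.
\end{thmA}

Our second aim is to show that for class forcing both answers are negative:
\begin{thmB}[paraphrased]
  Tame class forcing can destroy \( \ETR \).
\end{thmB}

No consistency assumption is needed beyond that of \( \ETR \) itself, and no first-order axiom, such as a large cardinal axiom, excludes the counterexample:
\begin{thmB}[see Theorem~\ref{thm:destroy}]
  Let \( \tau \) be a first-order theory consistent with \( \GBC + \ETR \).
  There is a model of \( \GBC + \ETR + \tau \) with a class forcing which adds no sets, preserves \( \GBC \), adds a class well-order that embeds into no old one, and makes \( \ETR \) false.
\end{thmB}

The link between the two theorems is that the two questions are equivalent, for each individual extension:
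\begin{thmC}[see Theorem~\ref{thm:criterion}]
  A pretame forcing extension of a model of \( \GBC^- \) satisfies \( \ETR \) if and only if the ground model satisfies \( \ETR \) and every new class well-order is isomorphic to an old one.
\end{thmC}

\subsection{Old and new well-orders}
The closest earlier work, and to our knowledge the best known until now, is \cite{HW18}.
It shows that pretame forcing preserves recursion along any fixed well-order of the ground model.
This gives the ``if'' direction of Theorem~C, which is thus not new.
It also shows that no new order types appear if the forcing is countably strategically closed, or if the ground model satisfies open determinacy for class games.
The first hypothesis excludes every forcing that adds a real, and the second is strictly stronger than \( \ETR \) (see the references in \cite[\S1]{HW18}).
Theorem~B shows that the two hypotheses cannot both be dropped.

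In the closed case, Hamkins and Woodin bound a new well-order by the tree of pairs (condition, point) in which both coordinates descend.
For Cohen forcing this tree can be ill-founded, since a descending sequence of conditions need not have a lower bound.
We hold the condition fixed and let \emph{names} descend.
The resulting relation is always well-founded, and the chain condition lets us mix names freely enough to show that it is sufficiently tall.

One part of \cite[Question~3]{HW18} is not decided here, namely the case of set forcing over a model in which \( \ETR \) fails; see Remark~\ref{rmk:cohen}.

\subsection{Classifiers and the paradox}
The plan for Theorems~B and~C has a parallel in \cite{Hel26}, which concerns a different subject.
Helfer considers well-founded extensional structures in a 2-topos, and argues in two steps.
First, these structures are rigid, so the object classifying them is discrete and can be treated as one more well-founded structure.
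Second, if this classifier is \emph{small}, then it occurs among the structures that it classifies, and the Burali-Forti paradox results.
We use none of his theorems, but both steps have counterparts here, if we read ``small'' as ``ranked by a class well-order of the model''.

Rigidity enters twice.
The stages of an inductive definition are unique as far as they go, and we show that for this reason they descend from a forcing extension to the ground model.
This is the main point of Theorem~C.
We also build a model \( \cX \) of \( \ETR \), inside a larger model \( \cY \), together with a well-founded relation in \( \cY \) which has every well-founded relation of \( \cX \) as a summand.
This classifier cannot belong to \( \cX \).
However, the data from which it is built are unique even within suitable \( V_\beta \), so \( \cX \) can recognize set-sized approximations to it.

We then make the classifier small, by forcing over \( \cX \) to add a club on which the approximations form a well-founded relation.
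If \( \ETR \) survived, Theorem~C would give a class well-order of \( \cX \) which ranks the classifier.
It would then rank a copy of itself with a point added on top, which is the paradox.

Several familiar devices are used along the way.
Our hierarchies are the stage prewellorderings of \cite{Mos74}, and the operator of \S\ref{subsec:name-operator} is a form of the computation of values for the game in \cite[Theorem~11]{HW18}.
The reduction of recursions to kernels is a version of the game argument in \cite{GH17}.
Closing under \( \ETR \) in \( \omega \) steps is close to the construction of the minimum \( \beta \)-model in \cite{Wil19}, and keeping only the standard levels of a nonstandard iteration is a common device in second-order arithmetic.
For club shooting, see \cite{AS83}.

\subsection{Ordinal arguments in class theory}
Most of our arguments would be short if class well-orders had order types, as they do when the sets form \( V_\kappa \) for an inaccessible \( \kappa \).
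The work lies in replacing these order types by first-order statements about classes.
We sometimes describe the argument with order types first:
\begin{ordbox}
  Text in a box of this kind is motivation only, and no proof depends on it.
\end{ordbox}
\noindent
The main theorems are deduced from a few propositions in the body of the paper, and those propositions are proved in Appendix~\ref{sec:proofs}.

\section{Preliminaries}
\subsection{Classes} \label{subsec:classes}
A model is a pair \( (V, \cX) \) consisting of sets and classes.
Our models are countable, so that generic filters exist, but they may be ill-founded.
Words such as ``ordinal'' and ``finite'' have their meaning in \( V \), and we say ``standard'' when the external meaning is intended.
A formula is \defword{elementary} if it has no class quantifiers; it may have class parameters.

The theory \( \GBC \) consists of ZFC, extensionality and replacement for classes, elementary comprehension, and the existence of a bijection between \( V \) and \( \Ord \).
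We call the order induced by a fixed such bijection the global well-order.
As in \cite{HW18}, \( \GBC^- \) is this theory without the power set axiom.

For a class well-order \( \Gamma \), the scheme \( \ETR_\Gamma \) states that for each elementary \( \varphi \) there is a \defword{solution} \( S \subseteq \Gamma \times V \) of the recursion
\[
  S_\gamma = \{ a \mid \varphi(a, S \rest \gamma) \}.
\]
Here \( S_\gamma = \{ a \mid (\gamma, a) \in S \} \) and \( S \rest \gamma = \{ (\delta, a) \in S \mid \delta <_\Gamma \gamma \} \).
The scheme \( \ETR \) asserts this for all \( \Gamma \).

When \( x \mathrel{R} y \), we call \( x \) a predecessor of \( y \).
The relation \( R \) is \defword{well-founded} if there is no sequence \( \langle x_i \mid i < \omega \rangle \) with \( x_{i+1} \mathrel{R} x_i \) for all \( i \).
This is an elementary condition, so two models with the same sets agree about it.
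It is equivalent to every nonempty class having an \( R \)-minimal element, and so it permits induction for elementary properties.

A class well-order \( \Gamma \) \defword{ranks} a relation \( R \) on a class \( X \), in a given model, if that model has a function \( f \colon X \to \Gamma \) such that \( x \mathrel{R} y \) implies \( f(x) <_\Gamma f(y) \).
If \( R \) is a strict linear order, this means that it embeds into \( \Gamma \).
We write \( \Gamma + 1 \) for \( \Gamma \) with a new greatest element.

\begin{lem}[Burali-Forti] \label{lem:bf}
  In \( \GBC^- \), no class well-order \( \Gamma \) ranks \( \Gamma + 1 \).
\end{lem}
\begin{proof}
  Iterating a ranking, starting from the greatest element, would give a descending sequence.
\end{proof}

\subsection{Class forcing} \label{subsec:forcing}
Let \( (V, \cX) \models \GBC^- \) and let \( \PP \in \cX \) be a partial order.
It is \defword{pretame} if, for every \( p \in \PP \) and every set-indexed family \( \langle E_i \rangle \) of dense classes, there are \( q \le p \) and a set \( \langle d_i \rangle \) such that each \( d_i \subseteq E_i \) is predense below \( q \).
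We take the basic theory of pretame forcing from \cite{Fri00,HKS18}.
For each elementary formula with class names as parameters, the forcing relation is a class of \( \cX \) and the truth lemma holds.
A generic extension \( (V[G], \cX[G]) \) satisfies \( \GBC^- \), has the same ordinals as \( V \), and has \( G \) and the members of \( \cX \) among its classes.
We omit checks on ground model objects in forcing statements.

Two kinds of pretame forcing will occur.
We say that \( \PP \) has the \defword{\( \Ord \)-chain condition} if every antichain in \( \cX \) is a set.
By running through the global well-order, one finds a maximal antichain inside any subclass of \( \PP \), uniformly in the subclass; so such a forcing is pretame.
We say that \( \PP \) is \defword{distributive} if every set-indexed family of dense open classes has a dense intersection.
Such a forcing is pretame and adds no sets.
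Over a model of \( \GBC \) it therefore preserves all of \( \GBC \), that is, it is tame.

We will use the following results.
\begin{thm}[{\cite[Theorems~4, 6, 9 and Main Theorem~(2)]{HW18}}] \label{thm:hw}
  The following hold over \( \GBC^- \).
  \begin{enumerate}[(i)]
  \item \label{item:hw-rank} Every well-founded class relation is ranked by some class well-order.
  \item \label{item:hw-comp} Under \( \ETR \), one of any two class well-orders is isomorphic to an initial segment of the other.
  \item \label{item:hw-abs} A relation of the ground model is well-founded there if and only if it is well-founded in a pretame forcing extension.
  \item \label{item:hw-pres} For each class well-order \( \Gamma \) of the ground model, pretame forcing preserves \( \ETR_\Gamma \).
  \end{enumerate}
\end{thm}

\begin{defn}
  An extension \( (V[G], \cX[G]) \) is \defword{bounded} if each of its class well-orders is ranked, in the extension, by a class well-order belonging to \( \cX \).
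\end{defn}
\noindent
By Theorem~\ref{thm:hw}~\ref{item:hw-rank}, the same is then true of each of its well-founded relations.

\section{Hierarchies} \label{sec:hierarchies}
Here we introduce the rigid structures which will carry order types from an extension back to the ground model.
Throughout the section, \( (V, \cX) \models \GBC^- \), the forcing \( \PP \in \cX \) is pretame, and \( G \) is generic.
The proofs are in \S\ref{subsec:hierarchy-proofs}.

\subsection{Hierarchies of an operator}
\begin{defn}
  An \defword{operator} \( \Psi \) is given by an elementary formula \( \psi(x, X) \) with parameters from the ground model, and sends a class \( X \subseteq V \) to \( \Psi(X) = \{ x \in V \mid \psi(x, X) \} \).
  When \( \Psi \) is applied in an extension, the quantifiers of \( \psi \) continue to range over \( V \).

  A \defword{\( \Psi \)-hierarchy} is a total preorder \( \preceq \) on a class \( F \subseteq V \), its \defword{field}, such that the strict part \( \prec \) is well-founded and, for every \( y \in F \),
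  \[
    \{ z \mid z \preceq y \} = U_y \cup \Psi(U_y),
    \qquad \text{where } U_y = \{ z \mid z \prec y \}.
  \]
  The equivalence classes of \( \preceq \) are its \defword{layers}.
  An \defword{initial segment} is the restriction of \( \preceq \) to a downward closed subclass of \( F \), and \( \preceq_y \) denotes the restriction to \( \{ z \mid z \preceq y \} \).
\end{defn}

Note that \( y \in \Psi(U_y) \), and that the layer of \( y \) is \( \Psi(U_y) \setminus U_y \).
Representing each layer by its least element in the global well-order, we regard the layers as a class well-order.
By Theorem~\ref{thm:hw}~\ref{item:hw-abs}, a class of \( \cX \) is a \( \Psi \)-hierarchy in the ground model if and only if it is one in the extension.

\begin{propn}[rigidity] \label{propn:rigid}
  Of two \( \Psi \)-hierarchies in the ground model, or of two in the extension, one is an initial segment of the other.
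\end{propn}

Two hierarchies can thus differ only in length, and a point of the field singles out a length.
This has the following consequence.

\begin{propn}[descent] \label{propn:descent}
  If \( \preceq \) is a \( \Psi \)-hierarchy in \( \cX[G] \) and \( y \) is in its field, then \( \preceq_y \) belongs to \( \cX \).
\end{propn}

\subsection{The operator of a name} \label{subsec:name-operator}
Every class well-order of the extension is isomorphic to one whose points are ordinals, and we may regard its strict order as a well-founded relation \( R \) on \( \Ord \).
After replacing \( \PP \) by its restriction below a condition in \( G \), we have a class name \( \dot R \) for \( R \) which \emph{every} condition forces to be a well-founded relation on \( \Ord \).
Fix such a name.

\begin{defn}
  The \defword{operator of \( \dot R \)} sends a class \( X \) to the class \( \Phi(X) \) of those \( (p, a) \in \PP \times \Ord \) with the following property:
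  whenever \( q \le p \) and \( b \in \Ord \) are such that \( q \Vdash b \dR a \), the condition \( q \) is compatible with some \( r \) for which \( (r, b) \in X \).
\end{defn}

Say that \( X \) \defword{catches} the ordinal \( a \) if \( (p, a) \in X \) for some \( p \in G \).
\begin{lem} \label{lem:catch}
  If \( X \in \cX \), then \( \Phi(X) \) catches \( a \) if and only if \( X \) catches every \( R \)-predecessor of \( a \).
\end{lem}
\noindent
The hypothesis \( X \in \cX \) is what allows an appeal to genericity, and Proposition~\ref{propn:descent} will be used to secure it.

\section{Well-orders in forcing extensions}
\subsection{The criterion}
We can now give the precise form of Theorem~C.

\begin{thm} \label{thm:criterion}
  Let \( (V[G], \cX[G]) \) be a pretame forcing extension of \( (V, \cX) \models \GBC^- \).
  The following are equivalent.
  \begin{enumerate}[(i)]
  \item \label{item:crit-etr} The extension satisfies \( \ETR \).
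  \item \label{item:crit-bdd} The ground model satisfies \( \ETR \), and the extension is bounded.
  \item \label{item:crit-iso} The ground model satisfies \( \ETR \), and every class well-order of the extension is isomorphic there to one in \( \cX \).
  \end{enumerate}
\end{thm}

The new part is the following implication.
\begin{propn} \label{propn:bounded}
  In Theorem~\ref{thm:criterion}, \ref{item:crit-etr} implies \ref{item:crit-bdd}.
\end{propn}
\begin{proof}
  See \S\ref{subsec:bounded-proof}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Clearly \ref{item:crit-iso} implies \ref{item:crit-bdd}.
  Assume \ref{item:crit-bdd}, and let \( f \) embed a class well-order \( \Delta \in \cX[G] \) into \( \Gamma \in \cX \).
  The extension satisfies \( \ETR_\Gamma \) by Theorem~\ref{thm:hw}~\ref{item:hw-pres}.
  A recursion along \( \Delta \) can be carried out along \( \Gamma \), by performing step \( \delta \) at stage \( f(\delta) \) and doing nothing at the other stages.
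  This proves \ref{item:crit-etr}.

  Finally, assume \ref{item:crit-etr}.
  By Proposition~\ref{propn:bounded} we have \ref{item:crit-bdd}; let \( \Delta \) and \( \Gamma \) be as before.
  If \( \Gamma \) were isomorphic to a proper initial segment of \( \Delta \), then \( \Gamma \) would rank \( \Gamma + 1 \).
  So by Theorem~\ref{thm:hw}~\ref{item:hw-comp}, \( \Delta \) is isomorphic to an initial segment of \( \Gamma \).
  This segment is either \( \Gamma \) or the part of \( \Gamma \) below some point, and hence is in \( \cX \).
\end{proof}

\subsection{The chain condition}
\begin{propn} \label{propn:cc}
  If \( (V, \cX) \models \GBC^- + \ETR \) and \( \PP \) has the \( \Ord \)-chain condition, then every extension by \( \PP \) is bounded.
\end{propn}
\begin{proof}
  See \S\ref{subsec:cc-proof}.
\end{proof}

Together with Theorem~\ref{thm:criterion}, this gives Theorem~A:
\begin{thm} \label{thm:cc}
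  Let \( (V, \cX) \models \GBC^- + \ETR \), and let \( \PP \) be a set forcing or, more generally, a class forcing with the \( \Ord \)-chain condition.
  Then every extension by \( \PP \) satisfies \( \ETR \), and each of its class well-orders is isomorphic to one in \( \cX \). \qed
\end{thm}

\begin{rmk} \label{rmk:cohen}
  Without \( \ETR \), the second conclusion can hold for Cohen forcing only if any two class well-orders \( \Gamma_0, \Gamma_1 \in \cX \) are comparable in the sense of Theorem~\ref{thm:hw}~\ref{item:hw-comp}.
  Indeed, for a binary sequence \( s \) put \( \Gamma_s = \Gamma_{s(0)} + \Gamma_{s(1)} + \cdots \), let \( \dot c \) name the Cohen real, and suppose that \( p \) forces \( \dot \pi \) to be an isomorphism of \( \Gamma_{\dot c} \) with \( \Theta \in \cX \).
  For \( i = 0, 1 \), induction along \( \Gamma_p + \Gamma_i \) shows that \( p^\frown i \) decides every value of \( \dot \pi \) on this initial segment.
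  We obtain in \( \cX \) isomorphisms of \( \Gamma_p + \Gamma_0 \) and \( \Gamma_p + \Gamma_1 \) with initial segments of \( \Theta \), and they agree on \( \Gamma_p \).
  So \( \Gamma_0 \) and \( \Gamma_1 \) are isomorphic to initial segments of the same final segment of \( \Theta \), and are comparable.
\end{rmk}

\section{Classifiers of well-founded relations} \label{sec:classifiers}
We turn to Theorem~B.
From now on, all models satisfy the power set axiom.

\subsection{Towers of classifiers} \label{subsec:towers}
The proofs for this subsection are in \S\ref{subsec:tower-proofs}.
A \defword{kernel} of a relation \( R \) on \( V \) is a class \( K \) such that, for every \( y \), we have \( y \in K \) if and only if no predecessor of \( y \) is in \( K \).
By induction, a well-founded relation has at most one kernel.

\begin{lem} \label{lem:kernel}
  In \( \GBC \), every elementary recursion along a class well-order determines a well-founded relation, definable from the well-order and the parameters, such that a solution is definable from these and any kernel of the relation.
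\end{lem}

A \defword{satisfaction class} for a structure with domain \( V \) is a class of pairs (formula, assignment) which obeys Tarski's conditions for all formulas in the sense of \( V \).
It agrees with actual truth on standard formulas.

\begin{defn}
  Let \( T \) be a satisfaction class.
  For each pair \( e = (\varphi, a) \), where \( \varphi \) has three free variables, let \( x \mathrel{R_e} y \) mean that \( \varphi(x, y, a) \) is true according to \( T \).
  The \defword{classifier} of \( T \) is the disjoint sum of those \( R_e \) which are well-founded:
  \[
    \Cl(T) = \bigl\{ \bigl( (e, x), (e, y) \bigr) \bigm| R_e \text{ is well-founded and } x \mathrel{R_e} y \bigr\}.
  \]
\end{defn}
\noindent
Since well-foundedness is elementary, \( \Cl(T) \) is definable from \( T \).
It is itself well-founded, because a descending sequence stays in one summand.

\begin{defn}
  Let \( W \) be a bijection of \( V \) with \( \Ord \), and let \( N \le \omega \) in \( V \).
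  For a class \( Z \subseteq N \times 2 \times V \), write
  \[
    T_n = \{ u \mid (n, 0, u) \in Z \}, \quad
    K_n = \{ u \mid (n, 1, u) \in Z \}, \quad
    Z \rest n = \{ (m, i, u) \in Z \mid m < n \}.
  \]
  We call \( Z \) a \defword{tower of height \( N \)} over \( W \) if, for every \( n < N \), the class \( T_n \) is a satisfaction class for \( (V, \in, W, Z \rest n) \) and \( K_n \) is a kernel of \( \Cl(T_n) \).
  The \defword{classifier of the tower} is the disjoint sum \( R_Z \) of the relations \( \Cl(T_n) \) for \( n < N \).
\end{defn}

The relation \( R_Z \) is well-founded.
There is a single first-order formula \( \theta \), with predicates for \( W \) and \( Z \) and with parameter \( N \), which says that \( Z \subseteq N \times 2 \times V \) is a tower.
Likewise, a single formula \( \rho(x, y) \) defines \( R_Z \).

\begin{lem} \label{lem:tower-exists}
  If \( \GBC + \ETR + \tau \) is consistent, then it has a countable model containing a tower whose height is at least \( n \) for every standard \( n \).
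  If there is an inaccessible cardinal, then there is a countable transitive model of \( \GBC + \ETR \) containing a tower of height \( \omega \).
\end{lem}

For the rest of the section, fix a countable model \( (V, \cY) \models \GBC \), and in it a tower \( Z \) over \( W \) whose height \( N \) is at least \( n \) for every standard \( n \).
Let \( \cX \subseteq \cY \) consist of the classes which, for some standard \( n \), are definable in \( (V, \in, W, Z \rest n) \) by a standard formula with set parameters.

\begin{propn} \label{propn:ground}
  The model \( (V, \cX) \) satisfies \( \GBC + \ETR \), and every well-founded relation in \( \cX \) is a summand of \( R_Z \).
\end{propn}

Next comes the local form of rigidity.
For a limit ordinal \( \beta > \omega \) and a set \( z \subseteq V_\beta \), put
\[
  \fA(\beta, z) = (V_\beta, \in, W \cap V_\beta, z).
\]
Let \( \Sigma \) be the finite set of subformulas of \( \theta \) and \( \rho \).
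Write \( \fA \prec_\Sigma \fA' \) if \( \fA \) is a substructure of \( \fA' \) and the formulas in \( \Sigma \) are absolute between them.
By the reflection theorem in \( (V, \cY) \), there is a club \( D \in \cY \) of limit ordinals \( \beta > \omega \) such that
\[
  \fA(\beta, Z \cap V_\beta) \prec_\Sigma (V, \in, W, Z).
\]

\begin{propn} \label{propn:local}
  If \( \beta \in D \), then \( Z \cap V_\beta \) is the only set \( z \subseteq V_\beta \) with \( \fA(\beta, z) \models \theta \).
\end{propn}

\subsection{Making the classifier small}
The next definition mentions \( W \) and \( N \), but neither \( Z \) nor \( D \).
It can therefore be made in \( (V, \cX) \).

\begin{defn}
  An \defword{approximation} is a triple \( (\beta, z, x) \) such that \( \fA(\beta, z) \models \theta \) and \( x \in V_\beta \); its \defword{level} is \( \beta \).
  For approximations, put \( (\beta', z', x') \lhd (\beta, z, x) \) if
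  \[
    \beta < \beta', \qquad
    \fA(\beta, z) \prec_\Sigma \fA(\beta', z'), \qquad
    \fA(\beta', z') \models \rho(x', x).
  \]
  An ordinal is \defword{safe} if it is not the supremum of the levels in an infinite \( \lhd \)-descending sequence.
  Let \( \PP \in \cX \) be the class of closed sets of safe ordinals, ordered by end-extension.
  Here a closed set is one which is empty or has a greatest element, and which contains its limit points.

  Given a generic \( G \subseteq \PP \), let \( \lhd_G \) be the restriction of \( \lhd \) to the approximations whose levels are in \( \bigcup G \).
\end{defn}

\begin{propn} \label{propn:club}
  \ 
  \begin{enumerate}[(i)]
  \item \label{item:club-dist} The forcing \( \PP \) is distributive in both \( (V, \cX) \) and \( (V, \cY) \).
  \item \label{item:club-wf} If \( G \) is generic over \( \cX \), then \( \lhd_G \) is a well-founded relation of \( (V, \cX[G]) \).
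  \item \label{item:club-rank} If \( G \) is generic over \( \cY \), then in \( (V, \cY[G]) \), every class well-order which ranks \( \lhd_G \) also ranks \( R_Z \).
  \end{enumerate}
\end{propn}
\begin{proof}
  See \S\ref{subsec:club-proof}.
\end{proof}

\subsection{The Burali-Forti paradox}
\begin{propn} \label{propn:unbounded}
  No extension of \( (V, \cX) \) by \( \PP \) is bounded.
\end{propn}
\begin{proof}
  Suppose that one is.
  By Proposition~\ref{propn:club}~\ref{item:club-wf}, some class well-order \( \Gamma \in \cX \) ranks \( \lhd_G \) in it.
  So there are a class name \( \dot f \in \cX \) and a condition \( p \) which forces, over \( \cX \), that \( \dot f \) is such a ranking.

  Choose a filter \( H \ni p \) which is generic over \( \cY \), and hence over \( \cX \).
  Then \( \Gamma \) ranks \( \lhd_H \) in \( \cX[H] \subseteq \cY[H] \).
  By Proposition~\ref{propn:club}~\ref{item:club-rank}, it ranks \( R_Z \) in \( (V, \cY[H]) \).
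  But \( \Gamma + 1 \) belongs to \( \cX \), so by Proposition~\ref{propn:ground} it is a summand of \( R_Z \).
  Thus \( \Gamma \) ranks \( \Gamma + 1 \) in a model of \( \GBC \), contrary to Lemma~\ref{lem:bf}.
\end{proof}

\begin{thm} \label{thm:destroy}
  Let \( \tau \) be a first-order theory consistent with \( \GBC + \ETR \).
  There are a countable model \( (V, \cX) \models \GBC + \ETR + \tau \) and a distributive forcing \( \PP \in \cX \) such that, for every generic \( G \subseteq \PP \):
  \begin{enumerate}[(i)]
  \item \( V[G] = V \) and \( (V, \cX[G]) \models \GBC \);
  \item some class well-order in \( \cX[G] \) embeds, in the extension, into no class well-order of \( \cX \);
  \item \( \ETR \) fails in \( (V, \cX[G]) \).
  \end{enumerate}
  If there is an inaccessible cardinal and \( \tau \) is empty, the model can be taken to be transitive.
\end{thm}
\begin{proof}
  Take \( (V, \cY) \) and \( Z \) from Lemma~\ref{lem:tower-exists}, and form \( \cX \) and \( \PP \) as above.
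  The model \( (V, \cX) \) satisfies \( \GBC + \ETR \) by Proposition~\ref{propn:ground}, and it satisfies \( \tau \) because its sets are those of \( (V, \cY) \).
  Now (i) follows from Proposition~\ref{propn:club}~\ref{item:club-dist}, (ii) is Proposition~\ref{propn:unbounded}, and (iii) follows from (ii) by Theorem~\ref{thm:criterion}.
\end{proof}

\appendix

\section{Proofs} \label{sec:proofs}
We collect here the proofs that were deferred, in the order of their statements.

\subsection{Proofs for Section~\ref{sec:hierarchies}: facts about hierarchies} \label{subsec:hierarchy-proofs}

\begin{proof}[Proof of Proposition~\ref{propn:rigid}]
  Let \( \preceq \) and \( \preceq' \) have fields \( F \) and \( F' \), and let \( I \) be the class of \( y \in F \cap F' \) with \( {\preceq_y} = {\preceq'_y} \).
  Then \( I \) is downward closed in both hierarchies, and they agree on it.
  It suffices to show that \( I = F \) or \( I = F' \).

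  Otherwise, choose \( y \) minimal in \( F \setminus I \) and \( y' \) minimal in \( F' \setminus I \).
  In each hierarchy, the points strictly below the chosen one are exactly those of \( I \).
  Hence \( \preceq_y \) and \( \preceq'_{y'} \) both consist of the common order on \( I \) with the layer \( \Psi(I) \setminus I \) on top.
  As \( y \) is in this layer, \( {\preceq'_y} = {\preceq'_{y'}} = {\preceq_y} \).
  So \( y \in I \), a contradiction.
\end{proof}

We next prove descent.
\begin{ordbox}
  If the layers were indexed by ordinals, the layer with index \( \alpha \) could be computed in the ground model.
  The point \( y \) would then have the same index for every generic filter, and \( \preceq_y \) would not depend on the filter.
\end{ordbox}

Choose a name \( \dle \) for \( \preceq \), and a condition \( p_0 \in G \) forcing it to be a \( \Psi \)-hierarchy.
Call a pair \( (q, y) \) \emph{suitable} if \( q \le p_0 \) and \( q \) forces that \( y \) is in the field of \( \dle \).
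For such a pair, put
\[
  H(q, y) = \{ (u, v) \mid q \Vdash u \dle v \dle y \}.
\]
These classes are the sections of a single class in \( \cX \).

\begin{claim} \label{claim:segment}
  Let \( (q, y) \) be suitable.
  Let \( {\preceq'} \in \cX \) be a \( \Psi \)-hierarchy in which \( y \) is either outside the field or in a top layer.
  Then \( q \) forces that \( \preceq' \) is an initial segment of \( \dle_y \).
\end{claim}
\begin{proof}
  Work in any extension by a generic filter containing \( q \), and let \( \preceq^* \) be the value of \( \dle \).
  By Proposition~\ref{propn:rigid}, one of \( \preceq' \) and \( \preceq^* \) is an initial segment of the other.
  If \( \preceq^* \) is an initial segment of \( \preceq' \), then \( y \) is in the top layer of \( \preceq' \), and the two hierarchies are equal.
  So in either case \( \preceq' \) is an initial segment of \( \preceq^* \).
  No point \( v \) of its field has \( y \prec^* v \), since we would then have \( y \prec' v \).
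\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:descent}]
  It suffices to show that \( H(q, y) = {\preceq_y} \) for every suitable pair \( (q, y) \) with \( q \in G \).
  This statement is elementary in the extension, so we may argue by induction on \( y \) along \( \prec \).
  Since \( q \in G \), we have \( H(q, y) \subseteq {\preceq_y} \).

  Let \( z \prec y \), and choose \( q' \in G \) with \( (q', z) \) suitable.
  By the induction hypothesis, \( {\preceq_z} = H(q', z) \) belongs to \( \cX \).
  Its field omits \( y \), so by Claim~\ref{claim:segment}, \( q \) forces it to be an initial segment of \( \dle_y \).
  Consequently \( {\preceq_z} \subseteq H(q, y) \) and \( q \Vdash z \dlt y \).

  It follows that \( U_y = \{ z \mid q \Vdash z \dlt y \} \), and that the restriction of \( \preceq \) to \( U_y \) is \( H(q, y) \cap (U_y \times U_y) \).
  Both classes are therefore in \( \cX \).
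  So is \( \preceq_y \), which is obtained from this restriction by placing \( \Psi(U_y) \setminus U_y \) on top.
  We may now apply Claim~\ref{claim:segment} to \( \preceq_y \) itself, and obtain \( {\preceq_y} \subseteq H(q, y) \).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:catch}]
  Suppose that \( (p, a) \in \Phi(X) \), where \( p \in G \), and that \( b \mathrel{R} a \).
  Choose \( q \in G \) below \( p \) with \( q \Vdash b \dR a \).
  Every extension of \( q \) is compatible with some \( r \) for which \( (r, b) \in X \).
  Thus \( \{ r \mid (r, b) \in X \} \) is a class of \( \cX \) which is predense below \( q \), and \( G \) meets it.

  Conversely, suppose that \( X \) catches every predecessor of \( a \), and let \( p \in G \) force this.
  Let \( q \le p \) and \( q \Vdash b \dR a \).
  Any generic filter containing \( q \) contains some \( r \) with \( (r, b) \in X \), and this \( r \) is compatible with \( q \).
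  Hence \( (p, a) \in \Phi(X) \).
\end{proof}

\subsection{Proof of Proposition~\ref{propn:bounded}: extensions satisfying ETR are bounded} \label{subsec:bounded-proof}
We assume that \( (V[G], \cX[G]) \models \ETR \).

\textit{The ground model satisfies \( \ETR \).}
Consider a recursion \( \varphi \) along \( \Gamma \), with all parameters in the ground model.
Some \( p \in G \) forces that a name \( \dot S \) is a solution of the recursion relativized to \( V \).
Put \( S = \{ (\gamma, a) \mid p \Vdash (\gamma, a) \in \dot S \} \).
If \( p \) forces \( \dot S \rest \gamma = S \rest \gamma \), then it forces \( \dot S_\gamma = \{ a \in V \mid \varphi^V(a, S \rest \gamma) \} \), and so it decides each statement \( (\gamma, a) \in \dot S \).
By induction along \( \Gamma \) in the ground model, \( p \) decides all these statements.
Hence \( S \in \cX \) is a solution.

\textit{The extension is bounded.}
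Let \( \Delta \in \cX[G] \) be a class well-order whose points are ordinals.
Let \( R \) be its strict order, and take \( \dot R \) and \( \Phi \) as in \S\ref{subsec:name-operator}.
Fix a set \( \infty \notin \PP \times \Ord \), and define an operator
\[
  \Psi(X) =
  \begin{cases}
    \Phi(X) \cup \{ \infty \} & \text{if } \Phi(X) \subseteq X, \\
    \Phi(X) & \text{otherwise.}
  \end{cases}
\]
Using \( \ETR \) in the extension, define classes \( L_\delta \) for \( \delta \in \Delta + 1 \) by
\[
  L_\delta = \Psi(L_{<\delta}) \setminus L_{<\delta},
  \qquad \text{where } L_{<\delta} = \bigcup_{\varepsilon < \delta} L_\varepsilon.
\]
The nonempty classes \( L_\delta \) are the layers of a \( \Psi \)-hierarchy \( \preceq \).
There are two cases.

Suppose first that \( \infty \) is not in the field.
Then we never have \( \Phi(L_{<\delta}) \subseteq L_{<\delta} \), so every \( L_\delta \) is nonempty.
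Choose \( y \) in the last of them.
By Proposition~\ref{propn:descent}, \( {\preceq} = {\preceq_y} \) belongs to \( \cX \).
Its layers form a class well-order in \( \cX \), and this ranks \( \Delta \) by \( \delta \mapsto L_\delta \).

Suppose instead that \( \infty \) is in the field.
By Proposition~\ref{propn:descent}, \( \preceq_\infty \) belongs to \( \cX \), and hence so does \( U_y \) for every \( y \preceq \infty \).
Since \( \infty \in \Psi(U_\infty) \), we have \( \Phi(U_\infty) \subseteq U_\infty \).
By Lemma~\ref{lem:catch} and induction along \( R \), it follows that \( U_\infty \) catches every ordinal.
Let \( f(a) \) be the least layer which catches \( a \), and choose \( y = (p, a) \) in this layer with \( p \in G \).
Then \( y \prec \infty \) and \( y \in \Phi(U_y) \).
By Lemma~\ref{lem:catch}, \( U_y \) catches every predecessor \( b \) of \( a \), so that \( f(b) < f(a) \).
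Thus the layers of \( \preceq_\infty \), which form a class well-order in \( \cX \), rank \( \Delta \). \qed

\subsection{Proof of Proposition~\ref{propn:cc}: mixing names} \label{subsec:cc-proof}
The ground model satisfies \( \ETR \), and \( \PP \) has the \( \Ord \)-chain condition.
Take \( R \), \( \dot R \) and \( \Phi \) as in \S\ref{subsec:name-operator}; we must rank \( R \) by a class well-order of \( \cX \).

\begin{ordbox}
  Fix a condition \( p \), and order names by what \( p \) forces.
  Because names can be mixed, the rank of \( \dot a \) in this order is the \emph{least} \( R \)-rank which \( \dot a \) can have in an extension containing \( p \).
  Once \( p \) decides the \( R \)-rank of \( \dot a \), the two ranks coincide.
  So every \( R \)-rank already occurs in the ground model.
\end{ordbox}

Let \( Y \) be the class of pairs \( (p, \dot a) \) such that \( \dot a \) is a set name and \( p \) forces it to be an ordinal.
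Put \( (p', \dot b) \sqsubset (p, \dot a) \) if \( p' = p \) and \( p \Vdash \dot b \dR \dot a \).
An infinite \( \sqsubset \)-descending sequence would give a set name which \( p \) forces to be an \( \dot R \)-descending sequence.
So \( \sqsubset \) is well-founded, and by Theorem~\ref{thm:hw}~\ref{item:hw-rank} there are a class well-order \( \Lambda \) and a ranking \( h \colon Y \to \Lambda \) in \( \cX \).
Using \( \ETR \) in the ground model, define classes \( X_\lambda \) for \( \lambda \in \Lambda \) by
\[
  X_\lambda = \Phi(X_{<\lambda}),
  \qquad \text{where } X_{<\lambda} = \bigcup_{\mu < \lambda} X_\mu.
\]

\begin{claim} \label{claim:mixing}
  For each \( (p, \dot a) \in Y \) there are \( r \le p \) and \( a \in \Ord \) such that \( r \Vdash \dot a = a \) and \( (r, a) \in X_{h(p, \dot a)} \).
\end{claim}
\begin{proof}
  The statement is elementary, so if it fails, there is a counterexample \( (p, \dot a) \) with \( \lambda = h(p, \dot a) \) least.
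  Let \( E \) be the class of \( q \le p \) for which there is an ordinal \( b \) such that
  \begin{equation} \label{eq:bad}
    q \Vdash b \dR \dot a,
    \quad \text{and } q \text{ is incompatible with every } r \text{ for which } (r, b) \in X_{<\lambda}.
  \end{equation}
  This class is dense below \( p \).
  Indeed, any extension of \( p \) has a further extension \( p' \) forcing \( \dot a = a \) for some ordinal \( a \).
  By assumption \( (p', a) \notin X_\lambda = \Phi(X_{<\lambda}) \), and the definition of \( \Phi \) supplies \( q \le p' \) and \( b \) satisfying \eqref{eq:bad}.

  Choose an antichain \( A \) which is maximal among those contained in \( E \).
  It is predense below \( p \), and by the chain condition it is a set.
  For \( q \in A \), let \( b_q \) be the least \( b \) satisfying \eqref{eq:bad}.
  There is a set name \( \dot b \) with \( q \Vdash \dot b = b_q \) for every \( q \in A \).
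  Then \( p \Vdash \dot b \dR \dot a \), so \( h(p, \dot b) < \lambda \).

  By the minimality of \( \lambda \), there are \( r \le p \) and \( b \) with \( r \Vdash \dot b = b \) and \( (r, b) \in X_{<\lambda} \).
  The condition \( r \) is compatible with some \( q \in A \), and a common extension forces \( b = \dot b = b_q \).
  This contradicts \eqref{eq:bad} for \( q \) and \( b_q \).
\end{proof}

Apply the claim to the check name of an ordinal \( a \), for all \( p \).
It shows that the conditions \( r \) with \( (r, a) \in X_\lambda \) for some \( \lambda \) are dense.
So in the extension we can define \( f(a) \) to be the least \( \lambda \) such that \( X_\lambda \) catches \( a \).
Since \( X_{f(a)} = \Phi(X_{<f(a)}) \) and \( X_{<f(a)} \in \cX \), Lemma~\ref{lem:catch} gives \( f(b) < f(a) \) whenever \( b \mathrel{R} a \).
Thus \( \Lambda \) ranks \( R \). \qed

\subsection{Proofs for Section~\ref{subsec:towers}: facts about towers} \label{subsec:tower-proofs}

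\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
  Let the recursion along \( \Gamma \) be given by \( \varphi(v, X) \).
  We may assume that \( \varphi \) is built by the operations ``neither \( \psi \) nor \( \chi \)'' and ``there is no \( u \) such that \( \psi \)'' from two kinds of basic formula: atomic formulas not containing \( X \), and formulas \( u \notin X \).
  We define a relation whose nodes are a point \( * \), which has no predecessors, and the triples \( (\gamma, \psi, s) \).
  Here \( \gamma \in \Gamma \), \( \psi \) is a subformula of \( \varphi \), and \( s \) is an assignment to its free variables.
  The predecessors of \( (\gamma, \psi, s) \) are as follows.
  \begin{itemize}
  \item If \( \psi \) is basic and does not contain \( X \), there is none when \( \psi \) is true under \( s \), and \( * \) is the only one otherwise.
  \item If \( \psi \) is \( u \notin X \), then \( (\delta, \varphi, v \mapsto a) \) is the only one when \( s(u) = (\delta, a) \) with \( \delta <_\Gamma \gamma \), and there is none otherwise.
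  \item If \( \psi \) is ``neither \( \psi_0 \) nor \( \psi_1 \)'', they are the two nodes for \( \psi_0 \) and \( \psi_1 \) at \( \gamma \), with the restrictions of \( s \).
  \item If \( \psi \) is ``there is no \( u \) such that \( \psi_0 \)'', they are the nodes for \( \psi_0 \) at \( \gamma \), with \( s \) extended by an arbitrary value for \( u \).
  \end{itemize}
  Each step reaches \( * \), lowers \( \gamma \), or keeps \( \gamma \) and shortens the formula, so the relation is well-founded.

  Given a kernel \( K \), put \( S = \{ (\gamma, a) \mid (\gamma, \varphi, v \mapsto a) \in K \} \).
  By induction over the finitely many subformulas, \( (\gamma, \psi, s) \in K \) if and only if \( \psi \) holds under \( s \) with \( X = S \rest \gamma \).
  For \( \psi = \varphi \), this says that \( S \) is a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tower-exists}]
  Under \( \ETR \), every structure of the form \( (V, \in, W, X) \) has a satisfaction class, by recursion on the length of formulas.
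  Every well-founded relation also has a kernel, by recursion along a class well-order which ranks it.
  So any tower of finite height can be extended by one level, and for each standard \( n \), \( \GBC + \ETR \) proves that there is a tower of height \( n \).
  Regard \( \GBC + \ETR + \tau \) as a two-sorted first-order theory, and add constants \( W \), \( Z \), \( N \), with axioms saying that \( Z \) is a tower of height \( N \) over the bijection \( W \), and that \( N \ge n \) for each standard \( n \).
  By compactness, the result has a countable model.

  If \( \kappa \) is inaccessible, then \( (V_\kappa, V_{\kappa + 1}) \) satisfies \( \GBC + \ETR \).
  It contains a tower of height \( \omega \), since we may make the \( \omega \) successive extensions externally.
  Take the transitive collapse of a countable elementary submodel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:ground}]
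  Finitely many classes of \( \cX \) are definable from a single \( Z \rest n \), so elementary comprehension holds.
  Replacement is inherited from \( \cY \), and \( W \in \cX \).
  Thus \( (V, \cX) \models \GBC \).

  Let \( R \in \cX \) be a well-founded relation, defined in \( (V, \in, W, Z \rest n) \), with \( n \) standard, by a standard formula \( \varphi \) and a parameter \( a \).
  We have \( n < N \), and \( T_n \) is correct about \( \varphi \).
  So \( R \) is the summand of \( \Cl(T_n) \) with index \( e = (\varphi, a) \), and hence is a summand of \( R_Z \).
  Moreover, \( \{ y \mid (e, y) \in K_n \} \) is a kernel of \( R \).
  It is definable from \( Z \rest (n + 1) \), so it belongs to \( \cX \).
  By Lemma~\ref{lem:kernel}, \( (V, \cX) \models \ETR \).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:local}]
  Since \( \beta \in D \), we have \( \fA(\beta, Z \cap V_\beta) \models \theta \).
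  Suppose also that \( \fA(\beta, z) \models \theta \), and write \( t_n \) and \( k_n \) for the sections of \( z \).
  We show by induction on \( n < N \), inside \( V \), that \( t_n = T_n \cap V_\beta \) and \( k_n = K_n \cap V_\beta \).

  If this holds below \( n \), then \( t_n \) and \( T_n \cap V_\beta \) obey Tarski's conditions for the same set structure, so they are equal.
  The classifier which \( V_\beta \) computes from this common set is the restriction of \( \Cl(T_n) \) to \( V_\beta \), because \( \rho \) is absolute between \( \fA(\beta, Z \cap V_\beta) \) and \( (V, \in, W, Z) \).
  In particular, it is well-founded in \( V \), and not merely in the sense of \( V_\beta \).
  Both \( k_n \) and \( K_n \cap V_\beta \) are kernels of this relation on \( V_\beta \), so they too are equal.
\end{proof}

\subsection{Proof of Proposition~\ref{propn:club}: the generic club} \label{subsec:club-proof}
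\ 
\begin{ordbox}
  The model \( \cX \) sees the correct approximations to the tower, but cannot tell them from the incorrect ones.
  The correct ones make \( \lhd \) at least as tall as \( R_Z \), while the incorrect ones may make it ill-founded.
  By rigidity, a descending sequence cannot converge to a correct level.
  A club of safe ordinals therefore removes all descending sequences, and it still contains many correct levels.
\end{ordbox}

\begin{claim} \label{claim:safe}
  Every \( \beta \in D \) is safe.
\end{claim}
\begin{proof}
  Suppose that \( \langle (\beta_i, z_i, x_i) \mid i < \omega \rangle \) is \( \lhd \)-descending and that \( \beta = \sup_i \beta_i \).
  The structures \( \fA(\beta_i, z_i) \) form a \( \prec_\Sigma \)-chain with union \( \fA(\beta, z) \), where \( z = \bigcup_i z_i \).
  Since \( \Sigma \) is closed under subformulas, the elementary chain argument gives \( \fA(\beta_i, z_i) \prec_\Sigma \fA(\beta, z) \) for every \( i \).
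  So \( \fA(\beta, z) \) satisfies \( \theta \), and it satisfies \( \rho(x_{i+1}, x_i) \) for every \( i \).

  By Proposition~\ref{propn:local}, \( z = Z \cap V_\beta \).
  As \( \beta \in D \), it follows that \( x_{i+1} \mathrel{R_Z} x_i \) for every \( i \).
  This contradicts the well-foundedness of \( R_Z \).
\end{proof}

\textit{Proof of \ref{item:club-dist}.}
Work in \( (V, \cY) \), and let \( \langle E_i \mid i < \mu \rangle \) be a family of dense open classes, where \( \mu \) is an ordinal.
Given \( c_0 \in \PP \), we define a descending sequence of conditions \( c_i \) for \( i \le \mu \).
To obtain \( c_{i+1} \), extend \( c_i \) to an element of \( E_i \), using the global well-order, and then add a larger ordinal from \( D \).
At a limit \( i \), take \( \bigcup_{j < i} c_j \) together with its supremum.
This supremum is in \( D \), because \( D \) is closed.
By Claim~\ref{claim:safe}, each step produces a condition.
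The recursion has set length and set values, so \( \GBC \) suffices for it.
We get \( c_\mu \le c_0 \) with \( c_\mu \in \bigcap_{i < \mu} E_i \).

Thus \( \PP \) is distributive in \( (V, \cY) \).
The two models have the same sets and \( \cX \subseteq \cY \), so it is distributive in \( (V, \cX) \) as well.

\textit{Proof of \ref{item:club-wf}.}
By \ref{item:club-dist}, no sets are added.
The class \( C = \bigcup G \) consists of safe ordinals.
It is unbounded by genericity, since there are unboundedly many safe ordinals, and it is closed because the conditions are.
An infinite \( \lhd_G \)-descending sequence would belong to \( V \), and the supremum of its levels would belong to \( C \).
This supremum would then be safe, contrary to the definition.

\textit{Proof of \ref{item:club-rank}.}
Work in \( (V, \cY[G]) \), which satisfies \( \GBC \) by \ref{item:club-dist}.
Both \( C \) and \( D \) are clubs, so \( C \cap D \) is unbounded.
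For \( \beta \in C \cap D \) and \( x \in V_\beta \), the triple \( (\beta, Z \cap V_\beta, x) \) is an approximation with level in \( C \).
Given a ranking \( h \) of \( \lhd_G \) by a class well-order \( \Gamma \), put
\[
  g(x) = \min\nolimits_\Gamma \{ h(\beta, Z \cap V_\beta, x) \mid \beta \in C \cap D,\ x \in V_\beta \}.
\]
Suppose that \( x' \mathrel{R_Z} x \).
Choose \( \beta \) attaining the minimum for \( x \), and choose \( \beta' \in C \cap D \) above \( \beta \) with \( x' \in V_{\beta'} \).
Since both ordinals are in \( D \),
\[
  (\beta', Z \cap V_{\beta'}, x') \lhd_G (\beta, Z \cap V_\beta, x).
\]
Hence \( g(x') <_\Gamma g(x) \), and \( \Gamma \) ranks \( R_Z \). \qed

\end{document}
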